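\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\cX{\mathcal X}\def\cD{\mathcal D}\def\cH{\mathcal H}
\def\cN{\mathcal N}\def\cC{\mathcal C}\def\cR{\mathcal R}\def\cE{\mathcal E}
\def\bK{\mathbf K}\def\one{\mathbf 1}\def\ii{\mathrm i}
\def\wh{\widehat}\def\wt{\widetilde}\def\eps{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Gaussian Process Bandits through Latent Feature Inputs\\
and the Exact Order of the Bayesian Regret}
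\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian process bandit algorithms maximize an unknown function by fitting kernel
ridge regressions to adaptively chosen inputs. When the function is drawn from a
Mat\'ern prior of smoothness $\nu$ in dimension $d$, the classical analysis bounds
the regret after $T$ rounds by $T^{(\nu+d)/(2\nu+d)}$, up to logarithms. To our
knowledge, bounds near $\sqrt T$ have been proved only for twice differentiable
sample paths and for Brownian motion, and comparable lower bounds only in one
dimension. We show that the optimal expected regret is of order exactly $\sqrt T$,
with no logarithmic factor, for every $\nu>0$ and every $d$. The same holds for the
squared exponential kernel. We also show that GP-UCB and Thompson sampling attain
this rate up to logarithms in all these cases. The analysis carries over an idea from
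the theory of kernel ridge regression with predicted features. We treat the features
used by the algorithm as inexact versions of latent, low-dimensional ones and compare
the two empirical kernel matrices. The feature error enters additively, which allows
us to charge it to the regret itself.
\end{abstract}

\section{Introduction}\label{sec:intro}

Maximizing a function from noisy evaluations is a basic problem in statistics and
machine learning. In Bayesian optimization, the function $f$ is modeled as a centered
Gaussian process with a known kernel $K$. In round $t=1,\dots,T$, a policy uses the
past data to pick $x_t$ in a compact set $\cX\subseteq[0,1]^d$, and it observes
\begin{equation}\label{model}
  y_t=f(x_t)+\varepsilon_t .
\end{equation}
The errors are i.i.d.\ Gaussian and independent of $f$. After rescaling, they have
variance one. The gap of a point and the regret of the policy are
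\[
  G(x)=\max_{\cX}f-f(x),\qquad R_T=\sum_{t=1}^T G(x_t).
\]
The \emph{Bayesian regret} $\EE R_T$ averages over $f$, the noise and any
randomization of the policy. The behavior of $f$ near its maximum varies greatly among
the kernels in common use.

\begin{example}[Rough fields]
The exponential kernel is the Mat\'ern kernel with $\nu=1/2$ and a standard model in
spatial statistics \citep{stein}. Its sample paths are not differentiable, and they
have local maxima at every scale.
\end{example}

\begin{example}[Finitely differentiable responses]
The Mat\'ern kernels with $\nu=3/2$ and $\nu=5/2$ are common defaults in machine
learning \citep{rw,snoek}. The paths of the second have a Hessian. Those of the first
do not.
\end{example}

\begin{example}[Smooth responses]
The squared exponential and rational quadratic kernels have infinitely differentiable
paths \citep{rw}.
\end{example}

Our goal is to find the order of the smallest possible Bayesian regret for all these
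kernels in any dimension, and to decide whether the standard algorithms attain it. We
first review what is known.

\subsection{Existing approaches for analyzing Gaussian process bandits}

Existing analyses follow two routes. The first uses the \emph{maximum information
gain} $\gamma_T$, the largest value of $\frac12\log\det(I+\bK_T)$ over all designs,
where $\bK_T=[K(x_s,x_t)]_{s,t\le T}$. It gives regret $\sqrt{T\gamma_T}$, up to
logarithms, for GP-UCB \citep{srinivas} and Thompson sampling \citep{russo}. With the
bound on $\gamma_T$ of \citet{vakili}, this becomes
\begin{equation}\label{classical}
  \wt O\bigl(T^{(\nu+d)/(2\nu+d)}\bigr)
\end{equation}
for Mat\'ern kernels. The exponent is the right one for the worst function in a ball
of the reproducing kernel Hilbert space (RKHS) \citep{sbc}. That lower bound does not
apply to a draw from the prior.

The second route uses the geometry of $f$ near its maximum. \citet{shekhar} bound the
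regret in terms of the size of the near-optimal sets. For $d=1$ and twice
differentiable paths, \citet{scarlett} proves a lower bound of order $\sqrt T$, and an
upper bound of order $\sqrt{T\log T}$ on an event of high prior probability. Higher
dimensions are left open there. For Brownian motion on an interval, \citet{grill}
count the near-optimal points, and \citet{wts} place the optimal regret between
$\sqrt{T/\log T}$ and $\sqrt T\log T$.

The work closest to ours is that of \citet{iwazaki}, who bounds the information gain
of the design that GP-UCB actually produces. This gives regret $\wt O(\sqrt T)$ with
high probability for Mat\'ern kernels with $\nu>2$ and $2\nu+d\le\nu^2$.
\citet{takeno} relax the second condition and treat Thompson sampling. These arguments
rest on quadratic growth of $G$ around a unique maximizer. Their constants depend
implicitly on the excluded prior probability, so they do not give the same rate in
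expectation.

Three questions thus remain, to the best of our knowledge. Is a rate near $\sqrt T$
possible for $\nu\le2$ in general dimension? Is $\sqrt T$ necessary when $d>1$? Are
logarithmic factors necessary, even when $d=1$?

\subsection{Our contributions}

\paragraph*{The exact order of the Bayesian regret.}
We answer all three questions. For every Mat\'ern kernel, for the smooth kernels
above, and for every $d$,
\[
  \inf_{\text{policies}}\EE R_T\asymp\sqrt T
\]
whenever $\cX$ has nonempty interior. The upper bound (Theorem \ref{thm:exact}) holds
for every compact $\cX$. It is attained by an elimination algorithm whose only inputs
are $K$ and $T$. The lower bound is Theorem \ref{thm:lower}.

\paragraph*{Near-optimality of GP-UCB and Thompson sampling.}
Theorem \ref{thm:ucb} shows that both algorithms, unmodified, satisfy
$\EE R_T\lesssim\sqrt T(\log T)^{3/2+d/(2\nu)}$ for every $\nu>0$. This replaces the
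exponent in \eqref{classical} by $1/2$.

\paragraph*{An analysis through latent feature inputs.}
Our starting point is the study by \citet{bing} of kernel ridge regression (KRR) on
predicted features. The law of such features is intractable. They therefore compare,
on the sample, the kernel matrix of the features in use with that of the latent
features. The complexity of the first is bounded by that of the second plus a term in
the \emph{mean squared} feature error. No individual feature needs to be accurate.

The law of the inputs of a bandit algorithm is also intractable, and we take the same
way around it. Our model has no latent features, so we construct them. They are the
projections of the kernel features onto a low-dimensional space that depends on the
unknown $f$. We choose this space so that the feature error at $x$ is a small multiple
of $G(x)$. The additive term is then a fraction of the quantity being bounded. The
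construction rests on a new bound for the size of the near-optimal sets of $f$
(Proposition \ref{prop:count}), which needs no differentiability.

\medskip
Section \ref{sec:alg} states the algorithms. Section \ref{sec:theory} gives the
results and explains the arguments. The proofs are in Appendix \ref{app:proofs}, and
Appendix \ref{app:aux} lists the standard facts that they use.

\medskip
\noindent{\bf Notation.}
We write $|x|$ for the Euclidean norm, $B(x,r)$ for the closed ball, and $\cH_K$ for
the RKHS of $K$, with norm $\|\cdot\|_K$. A \emph{level-$j$ cell} is a half-open
dyadic cube of side $2^{-j}$. The number of level-$j$ cells that meet a set $A$ is
$\cN_j(A)$, so that $\cN_j(\cX)\le2^{(j+1)d}$. Positive constants $c,C$ may change
from line to line. They depend only on $d$, $\nu$, the kernel and the constant
$C_\beta$ below, and in the lower bound also on $\cX$.

\section{Bandit algorithms based on kernel ridge regression}\label{sec:alg}

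Write $K(x,x')=\langle\phi(x),\phi(x')\rangle$ for a feature map $\phi$ into a real
Hilbert space. Let $\cD_t$ be the history after $t$ rounds, and put
\[
  \Lambda_t=I+\sum_{s\le t}\phi(x_s)\otimes\phi(x_s).
\]
Under any policy, $f$ is a Gaussian process given $\cD_t$. Its mean is the KRR
estimator
\[
  \mu_t=\mathop{\rm arg\,min}_{g\in\cH_K}
  \Bigl\{\sum_{s\le t}(y_s-g(x_s))^2+\|g\|_K^2\Bigr\},
\]
and its covariance is $\langle\phi(x),\Lambda_t^{-1}\phi(x')\rangle$. The same holds at
finite stopping times. We denote the posterior variance by $\sigma_t^2(x)$. Ties below
are broken by any measurable rule.

\emph{GP-UCB} takes $x_t$ to maximize $\mu_{t-1}+\beta_t\sigma_{t-1}$ over $\cX$.
\emph{Thompson sampling} takes $x_t$ to maximize a fresh draw $\wt f_t$ from the
posterior given $\cD_{t-1}$.

\emph{Phased elimination} uses the parameters
\[
  J=\lceil\tfrac12\log_2T\rceil,\qquad k_j=J-j+1,\qquad s_j=2^{-j}/k_j .
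\]
It starts from $\cX_0=\cX$, and in phase $j=1,\dots,J$ it does the following.
\begin{enumerate}
\item It queries a point of largest posterior variance in $\cX_{j-1}$, and repeats
until this variance is at most $s_j^2$.
\item With $\mu$ the current posterior mean, it keeps
$\cX_j=\{x\in\cX_{j-1}:\mu(x)\ge\max_{\cX_{j-1}}\mu-2^{1-j}\}$.
\end{enumerate}
After phase $J$ it plays any point of $\cX_J$. It halts when $T$ rounds have been used.

\begin{remark}[Origin of the third algorithm]
Elimination with maximum variance sampling follows \citet{li}. Confidence levels that
loosen towards the horizon were used for finitely many arms by \citet{auer}. Here the
ratio $k_j$ of the tolerance to the standard deviation stays bounded in the last
phases. Restarting with doubled horizons removes the need to know $T$, at the cost of a
constant factor.
\end{remark}

\section{Theory of the Bayesian regret}\label{sec:theory}

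\subsection{Decomposition of the information gain}

The posterior variances along any design satisfy
\begin{equation}\label{chain}
  \sum_{t=1}^T\log\bigl(1+\sigma_{t-1}^2(x_t)\bigr)=\log\det(I+\bK_T).
\end{equation}
We split the right side into the complexity of the latent features and a latent error.

\begin{lemma}\label{lem:gram}
Let $\varphi_1,\dots,\varphi_n$ be vectors in a Hilbert space, with Gram matrix $\bK$.
Let $V$ be a subspace of dimension at most $m$, where $m\ge1$, and put
$\Delta_t=\dist(\varphi_t,V)^2$. Then
\[
  \log\det(I+\bK)\le
  m\log\Bigl(1+\frac1m\sum_{t=1}^n\|\varphi_t\|^2\Bigr)+\sum_{t=1}^n\Delta_t .
\]
\end{lemma}

This is a log-determinant counterpart of the comparison of empirical kernel
complexities in \citet{bing}, with the projections onto $V$ as latent features.
\citet{vakili} use a related projection, with a fixed Mercer eigenspace and a uniform
bound on $\Delta_t$. Two properties matter here. The lemma is deterministic, so $V$
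may depend on $f$. It also involves only the sum of the errors, so $V$ may fit poorly
where the policy rarely samples.

\subsection{Non-asymptotic upper bounds of the regret}

\begin{assumption}\label{ass}
The kernel is $K(x,x')=\int_{\RR^d}e^{\ii\xi^\top(x-x')}S(\xi)\,d\xi$ for an even
spectral density $S$ that satisfies one of the following.
\begin{itemize}
\item[(M)] For some $\nu>0$, $S(\xi)\asymp(1+|\xi|)^{-2\nu-d}$.
\item[(S)] $S$ is bounded away from zero on compact sets and has finite moments of all
orders. In this case $\nu$ denotes any fixed number larger than $2d$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:ucb}
Under Assumption \ref{ass}, consider Thompson sampling, or GP-UCB with
$\beta_t^2=C_\beta\log(et)$ for a constant $C_\beta\ge4+4d/(\nu\wedge1)$. For every
compact $\cX\subseteq[0,1]^d$ and every $T\ge2$,
\[
  \EE\sum_{t=1}^TG(x_t)^2\le C(\log T)^{3+d/\nu},
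  \qquad\text{and hence}\qquad
  \EE R_T\le C\sqrt T\,(\log T)^{\frac32+\frac d{2\nu}} .
\]
\end{theorem}

The next theorem removes the logarithms.

\begin{theorem}\label{thm:exact}
Under Assumption \ref{ass}, for every compact $\cX\subseteq[0,1]^d$ and every $T\ge2$,
phased elimination satisfies $\EE R_T\le C\sqrt T$.
\end{theorem}

\begin{remark}[Comparison with the existing theory]
Both theorems average over the whole prior and exclude no event. They place no
condition on the maximizer, which may lie on the boundary of $\cX$. For $\nu\le2$ they
improve \eqref{classical} by a power of $T$. For $\nu>2$ they give bounds in
expectation where \citet{iwazaki} has one in probability. Theorem \ref{thm:exact} also
removes the factor $\sqrt{\log T}$ from the one-dimensional bound of \citet{scarlett}.
\end{remark}

\subsection{Lower bound of the regret}

\begin{theorem}\label{thm:lower}
Under Assumption \ref{ass}, suppose that $\cX$ has nonempty interior. Then every
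policy, randomized or not, satisfies $\EE R_T\ge c\sqrt T$ for all $T\ge1$.
\end{theorem}

\subsection{Explicit rates for specific kernels}

The Mat\'ern kernel with length scale $\ell$ has
$S(\xi)\propto(2\nu/\ell^2+|\xi|^2)^{-\nu-d/2}$, so it satisfies (M). The squared
exponential and rational quadratic kernels are smooth. Their spectral densities are a
Gaussian and a scale mixture of Gaussians, so they satisfy (S).

\begin{corollary}
Let $\cX=[0,1]^d$. For the Mat\'ern kernel with any $\nu>0$, the squared exponential
kernel and the rational quadratic kernel, the optimal Bayesian regret is of order
$\sqrt T$. GP-UCB and Thompson sampling attain it up to a power of $\log T$.
\end{corollary}

For instance, with $\nu=3/2$ and $d=6$, the bound \eqref{classical} is $T^{5/6}$. We do
not track how the constants grow with $d$, and we do not claim that the power of the
logarithm in Theorem \ref{thm:ucb} is sharp.

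\subsection{Proof techniques}

\subsubsection{Counting near-optimal cells}

On a level-$j$ cell, the features lie within $C2^{-j\nu}$ of a space of bounded
dimension. What matters is therefore the number of such cells that meet
\[
  A_j=\{x\in\cX:G(x)\le2^{-j\nu}\}.
\]

\begin{proposition}\label{prop:count}
Under Assumption \ref{ass}, for all $j\ge0$ and $u\ge2$,
\[
  \EE\bigl[\cN_j(A_j)\wedge u\bigr]\le C(\log u)^{d/\nu}.
\]
\end{proposition}

The bound does not depend on $j$. Under (M), if a cell is nearly optimal, then adding
a small bump moves the maximum next to it. The bump changes probabilities only by a
constant factor, and the maximum can be next to only boundedly many cells. On its own,
this argument loses a power of the logarithm of the number of competing cells. We
remove the loss by induction over scales, since the lower frequencies of $f$ have
already ruled out most competitors.

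\subsubsection{Absorbing the latent error}

For GP-UCB and Thompson sampling we prove that
\begin{equation}\label{second}
  \EE\sum_{t\le T}G(x_t)^2\le C\log T\,\bigl(1+\EE\log\det(I+\bK_T)\bigr).
\end{equation}
We then take $V$ to be the sum of the local spaces over the near-optimal cells of all
levels, refined slightly. Its expected dimension is polylogarithmic, and $\Delta_t$ is
at most a small multiple of $G(x_t)^2+1/T$. Lemma \ref{lem:gram} turns \eqref{second}
into an inequality that can be solved for its left side. For Theorem \ref{thm:exact} we
apply the same lemma within each phase, to the posterior features.

\subsubsection{Finding an unresolved competitor}

If the regret is small, the maximizer $\wh x$ of $\mu_T$ is nearly optimal and the
design is concentrated on good points. We then find a second point whose posterior mean
is within $CT^{-1/2}$ of the best, while its difference from $\wh x$ has posterior
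standard deviation at least $cT^{-1/2}$. For $\nu\le2$ this requires that $f$ be no
rougher near its maximum than at a typical point, which follows from the same induction
over scales.

\appendix

\section{Main proofs}\label{app:proofs}

\noindent{\bf Notation.}
Put $\kappa^2=K(x,x)$ and $p=\lfloor\nu\rfloor+1$, so that $p-1\le\nu<p$. We take
$\phi(x)$ to be the function $\xi\mapsto e^{\ii\xi^\top x}$ in $L^2(S(\xi)d\xi)$, viewed
as a real Hilbert space. For a subset $U$ of this space, let
$w(U)=\EE\sup_{v\in U}|W(v)|$, where $W$ is an isonormal Gaussian process. Facts
(G1)--(G6) are stated in Appendix \ref{app:aux}.

\subsection{Proof of Lemma \ref{lem:gram}}

Let $\Sigma=\sum_t\varphi_t\otimes\varphi_t$ act on the span of $V$ and the
$\varphi_t$. Then $\det(I+\bK)=\det(I+\Sigma)$. Extend an orthonormal basis of $V$ to an
orthonormal basis $(v_a)$ of this span. Hadamard's inequality gives
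\[
  \log\det(I+\Sigma)\le\sum_a\log\bigl(1+\langle v_a,\Sigma v_a\rangle\bigr).
\]
By concavity, the terms with $v_a\in V$ sum to at most
$m\log(1+{\rm tr}(\Sigma)/m)$. By $\log(1+z)\le z$, the others sum to at most
$\sum_t\Delta_t$. \qed

\subsection{Frequency bands and local features}

Let $S_0=S\one\{|\xi|<1\}$ and $S_j=S\one\{2^{j-1}\le|\xi|<2^j\}$ for $j\ge1$. Under
either part of Assumption \ref{ass},
\begin{equation}\label{mass}
  \int S_j\le C2^{-2j\nu}.
\end{equation}
Let $f_0,f_1,\dots$ be independent centered stationary Gaussian processes with these
spectral densities. They have smooth paths. Define
\[
  F_j=f_0+\dots+f_j,\qquad
  M_j(x)=\max_{|\alpha|\le p}2^{j(\nu-|\alpha|)}|\partial^\alpha f_j(x)|.
\]

\begin{lemma}\label{lem:band}
For every nonrandom bounded set $A\ne\emptyset$, every $j\ge0$ and every $z\ge0$,
\[
  \PP\Bigl(\sup_AM_j>z\Bigr)\le C\cN_j(A)e^{-cz^2},\qquad
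  \EE\sup_AM_j\le C\sqrt{\log(2\cN_j(A))}.
\]
\end{lemma}

\begin{proof}
The spectral measure of $2^{j\nu}f_j(2^{-j}\cdot)$ is supported in the unit ball and has
mass at most $C$. Hence each partial derivative of this process has variance at most
$C$. By the Sobolev embedding theorem, its $C^p$ norm on a unit cube has mean at most
$C$. Now (G1) and a union bound over cells give the tail bound. Integrating it gives
the bound on the mean.
\end{proof}

It follows that $\sum_jf_j$ converges locally uniformly almost surely, and locally in
$C^2$ if $\nu>2$. The sum has kernel $K$, so we may take $f=\sum_jf_j$.

\begin{lemma}\label{lem:local}
For every level-$j$ cell $Q$ there are a subspace $V_Q$ of dimension at most $C$ and a
map $\phi_Q:Q\to V_Q$ such that
\[
  w\bigl(\{\phi(x)-\phi_Q(x):x\in Q\}\bigr)\le C_*2^{-j\nu},\qquad
  \sup_{x\in Q}\|\phi(x)-\phi_Q(x)\|\le C_*2^{-j\nu},
\]
where $C_*$ is a constant.
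\end{lemma}

\begin{proof}
Fix $z\in Q$ and set
\[
  \phi_Q(x)(\xi)=\one\{|\xi|<2^j\}\,e^{\ii\xi^\top z}
  \sum_{a<p}\frac{(\ii\xi^\top(x-z))^a}{a!}.
\]
These vectors lie in a space with one generator for each multi-index $|\alpha|<p$. The
process $W(\phi(x)-\phi_Q(x))$ has the law of $f-q$, where $q$ is the Taylor polynomial
of $F_j$ at $z$ of degree $p-1$. By Taylor's theorem and Lemma \ref{lem:band},
\[
  \EE\sup_Q|f-q|\le C\sum_{l\le j}2^{-l\nu}2^{(l-j)p}
  +C\sum_{l>j}2^{-l\nu}\sqrt{l-j}\le C2^{-j\nu}.
\]
The norm bound follows from $\EE|W(v)|=\sqrt{2/\pi}\,\|v\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}: counting near-optimal cells}

The first lemma is related to the winner gap bounds of \citet{beier} and to
anti-concentration of Gaussian maxima \citep{cck}.

\begin{lemma}\label{lem:ties}
Assume (M). Let $A\ne\emptyset$ be compact and let $g$ be a nonrandom continuous
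function. Let $i\ge1$, $N\ge\max\{3,\cN_i(A)\}$ and
$0<\eps\le2^{-i\nu}/\sqrt{\log N}$. Then
\[
  \EE\,\cN_i\Bigl(\bigl\{x\in A:(g+f_i)(x)\ge\max_A(g+f_i)-\eps\bigr\}\Bigr)\le C.
\]
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\psi$ with $\psi(0)=1$ whose Fourier transform is
supported in $\{1/2<|\xi|<1\}$. There are constants $a,b>0$ such that $\psi\ge2/3$ on
$B(0,a)$ and $\psi\le1/3$ outside $B(0,b)$. The balls $B(z,a2^{-i})$ with
$z\in(a2^{-i}/\sqrt d)\mathbb Z^d$ cover $\RR^d$. At most $CN$ of them meet $A$, and we
consider only those.

Let $E_z$ be the set of paths $f_i$ for which $B(z,a2^{-i})$ meets the set in the
statement. Let $E_z'$ be the set of paths for which all maximizers of $g+f_i$ over $A$
lie in $B(z,b2^{-i})$. A point lies in at most $C$ of the larger balls, so
$\sum_z\PP(E_z')\le C$.

Put $\psi_z=4\eps\,\psi(2^i(\cdot-z))$. Suppose that $f_i\in E_z$, and add $\psi_z$. Some
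point of $A$ now exceeds the old maximum by at least $5\eps/3$. No point outside
$B(z,b2^{-i})$ exceeds it by more than $4\eps/3$. Hence $f_i+\psi_z\in E_z'$.

By (G4) and the lower bound in (M), the norm $\varrho$ of $\psi_z$ in the RKHS of $f_i$
satisfies $\varrho^2\le C\eps^22^{2i\nu}\le C/\log N$. By (G5), for a standard normal
variable $\zeta$,
\[
  \PP(E_z')\ge\EE\bigl[\one_{E_z}e^{-\varrho\zeta-\varrho^2/2}\bigr]
  \ge c\,\bigl\{\PP(E_z)-\PP(\zeta>\sqrt{2\log N})\bigr\}
  \ge c\,\{\PP(E_z)-1/N\}.
\]
Summing gives $\sum_z\PP(E_z)\le C$. Each small ball meets at most $C$ level-$i$ cells,
which completes the proof.
\end{proof}

\begin{lemma}\label{lem:cand}
Assume (M). There is a constant $u_0\ge3$ with the following property. For all $j\ge0$
and $u\ge u_0$, there is a family $\cC_{j,u}$ of level-$j$ cells that meet $\cX$,
determined by $f_0,\dots,f_j$, such that
\[
  |\cC_{j,u}|\le u^2,\qquad \EE|\cC_{j,u}|\le C(\log u)^{d/\nu},\qquad
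  \PP\Bigl(A_j\not\subseteq\bigcup\cC_{j,u}\Bigr)\le\frac1u .
\]
\end{lemma}

\begin{proof}
Let $k$ be the smallest positive integer with $2^{k\nu}\ge C_1\log u$. We fix $C_1$
below and then take $u_0$ large. In particular, $k\le\log u$ for $u\ge u_0$. We use
induction on $j$, for all $u\ge u_0$ at once.

If $j<k$, take all level-$j$ cells that meet $\cX$. There are at most
$2^{kd}\le C(\log u)^{d/\nu}\le u^2$ of them.

If $j\ge k$, put $i=j-k$. Let $D$ be the intersection of $\cX$ with the closure of
$\bigcup\cC_{i,3u}$. It is determined by $f_0,\dots,f_i$, and
$\cN_l(D)\le Cu^22^{(l-i)d}$ for $l\ge i$. Since $A_j\subseteq A_i$, we have
$A_j\subseteq D$ except with probability $1/(3u)$.

Apply Lemma \ref{lem:band} given $D$ and take a union bound. Except with probability
$1/(3u)$, we have $\sup_DM_l\le C\sqrt{\log u+l-i}$ for all $l>j$. As $k\le\log u$,
summing over $l$ gives
\[
  \sup_D|f-F_j|\le C2^{-j\nu}\sqrt{\log u}.
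\]
Outside the two exceptional events, $A_j$ is therefore contained in
\[
  D'=\Bigl\{x\in D:F_j(x)\ge\max_DF_j-\eps\Bigr\},\qquad
  \eps=C_22^{-j\nu}\sqrt{\log u}.
\]
Here $C_2$ does not depend on $C_1$, and $D'=\emptyset$ if $D=\emptyset$.

Condition on all of $f_0,\dots,f_j$ except $f_{i+1}$. We apply Lemma \ref{lem:ties} at
level $i+1$, with $A=D$, $g=F_j-f_{i+1}$ and $N=Cu^2$. Its condition on $\eps$ reads
\[
  2^{k\nu}\ge2^\nu C_2\sqrt{\log u\cdot\log(Cu^2)},
\]
which holds when $C_1$ is large. Hence
$\EE\cN_j(D')\le C2^{kd}\le C(\log u)^{d/\nu}$. This constant does not depend on $j$,
because the induction hypothesis on the mean was not used.

Let $\cC_{j,u}$ consist of the level-$j$ cells that meet $D'$ if there are at most $u^2$
of them, and let it be empty otherwise. By Markov's inequality, the second case has
probability at most $1/(3u)$ for large $u_0$. The three exceptional probabilities add up
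to at most $1/u$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Assume (S). Then $\EE\cN_j(A_j)\le C$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $\|\psi\|_K=1$. Write $f=f^\perp+\zeta\psi$, with $\zeta$ standard normal and
independent of $f^\perp$. The function $\Phi(z)=\max_\cX(f^\perp+z\psi)$ is
$\kappa$-Lipschitz. So the second derivative of
$z\mapsto\EE[\Phi(\zeta+z)\mid f^\perp]$ is at most $\kappa$. For $x,x'\in A_j$ and $z>0$,
\[
  \Phi(\zeta+z)+\Phi(\zeta-z)-2\Phi(\zeta)\ge z\{\psi(x)-\psi(x')\}-2\cdot2^{-j\nu}.
\]
Take the supremum over $x,x'$, then expectations, and set $z=2^{-j\nu/2}$. The mean
oscillation of $\psi$ on $A_j$ is at most $C2^{-j\nu/2}$.

By (G4), there is a map $\Psi=(\psi_1,\dots,\psi_d)$ with coordinates in $\cH_K$ whose
Jacobian is within $1/2$ of the identity, in operator norm, on $[0,1]^d$. Then
$|\Psi(x)-\Psi(x')|\ge|x-x'|/2$ on this cube, and so
$\EE\diam A_j\le C2^{-j\nu/2}$. Finally,
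\[
  \cN_j(A_j)\le(2+2^j\diam A_j)^d\le C+C2^{jd}\diam A_j ,
\]
and $\nu>2d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Under (S), use Lemma \ref{lem:smooth}. Under (M), the claim is trivial for $u<u_0$. For
$u\ge u_0$, take expectations in
$\cN_j(A_j)\wedge u\le|\cC_{j,u}|+u\one\{A_j\not\subseteq\bigcup\cC_{j,u}\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ucb}: GP-UCB and Thompson sampling}

\noindent{\it Step 1: Proof of \eqref{second}.}
Put $a=\nu\wedge1$. For Thompson sampling, define $\beta_t$ with $C_\beta=4+4d/a$. Let
\[
  g=f-\mu_{t-1},\qquad
  Z_t=\sup_{x\in\cX}\bigl(|g(x)|-\beta_t\sigma_{t-1}(x)\bigr)_+ .
\]
By \eqref{mass}, $\|\phi(x)-\phi(x')\|^2\le C|x-x'|^{3a/2}$. Since
$\Lambda_{t-1}\succeq I$, the same bound holds for the conditional variance of
$g(x)-g(x')$ and for $|\sigma_{t-1}(x)-\sigma_{t-1}(x')|^2$. Take a $\delta$-net of $\cX$
with at most $C\delta^{-d}$ points, where $\delta=t^{-2/a}$. Gaussian tails on the net
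and (G3) give
\[
  \EE Z_t^2\le C\delta^{-d}e^{-\beta_t^2/2}+C\delta^a+C\beta_t^2\delta^{3a/2}
  \le Ct^{-2}.
\]

For GP-UCB, the choice of $x_t$ gives $G(x_t)\le2\beta_t\sigma_{t-1}(x_t)+2Z_t$. For
Thompson sampling, let $\wt Z_t$ be defined as $Z_t$ with $\wt f_t$ in place of $f$. Then
\[
  G(x_t)\le\bigl|\max_\cX f-\max_\cX\wt f_t\bigr|
  +2\beta_t\sigma_{t-1}(x_t)+Z_t+\wt Z_t .
\]
Given $\cD_{t-1}$, the two maxima are i.i.d. By (G6), the first term has second moment
at most $2\EE\sigma_{t-1}^2(x_t)$. In both cases,
\[
  \EE G(x_t)^2\le C\beta_T^2\,\EE\sigma_{t-1}^2(x_t)+Ct^{-2}.
\]
Since $z\le C\log(1+z)$ on $[0,\kappa^2]$, summing and using \eqref{chain} proves
\eqref{second}.

\medskip\noindent{\it Step 2: Constructing the latent features.}
Let $n=\lceil(\log_2T)/(2\nu)\rceil$ and $L=\log(3\cdot2^{(n+1)d})\asymp\log T$. Define
\[
  U_0=\cX,\qquad U_i=\{x\in\cX:G(x)\le2^{-i\nu}/\sqrt L\}\quad(1\le i\le n).
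\]
We have $\EE\cN_i(U_i)\le C$. This is clear for $i=0$. For $i\ge1$ under (M), apply
Lemma \ref{lem:ties} given $f-f_i$, with $A=\cX$ and $N=e^L$. Under (S), use
$U_i\subseteq A_i$ and Lemma \ref{lem:smooth}.

For an integer $k\ge0$, let $V$ be the sum of the spaces $V_Q$ over all $0\le i\le n$ and
all level-$(i+k)$ cells $Q$ that meet $U_i$. Then $\EE\dim V\le CL2^{kd}$.

Given $x\in\cX$, let $i$ be the largest index with $x\in U_i$. Lemma \ref{lem:local}
gives $\dist(\phi(x),V)\le C_*2^{-(i+k)\nu}$. If $i<n$, then $x\notin U_{i+1}$, so
$2^{-i\nu}\le2^\nu\sqrt L\,G(x)$. If $i=n$, then $2^{-i\nu}\le T^{-1/2}$. Thus
\begin{equation}\label{latent}
  \dist(\phi(x),V)^2\le C2^{-2k\nu}\bigl\{L\,G(x)^2+1/T\bigr\}
  \qquad\text{for all }x\in\cX .
\end{equation}

\medskip\noindent{\it Step 3: Absorbing the latent error.}
Let $Y=\EE\sum_{t\le T}G(x_t)^2$, which is finite. Combining \eqref{second}, Lemma
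\ref{lem:gram} and \eqref{latent} gives
\[
  Y\le CL^32^{kd}+C_3L^22^{-2k\nu}\,Y .
\]
Take the smallest $k$ with $C_3L^22^{-2k\nu}\le1/2$. Then $2^{kd}\le CL^{d/\nu}$, and so
$Y\le CL^{3+d/\nu}$. The Cauchy--Schwarz inequality gives $\EE R_T\le\sqrt{TY}$. \qed

\subsection{Proof of Theorem \ref{thm:exact}: phased elimination}

For the analysis, let all $J$ phases run to their end, even beyond round $T$. Let $n_j$
be the length of phase $j$, and put
\[
  i_j=\lfloor(j-3)_+/\nu\rfloor,\qquad N_j=\cN_{i_j}(\cX_{j-1}),\qquad
  u_j=2^{d+5k_j}.
\]
Let $l_j$ be the smallest integer $l\ge i_j$ with $C_*2^{-l\nu}\le s_j/2$. Since
$2^{-i_j\nu}\le C2^{-j}=Ck_js_j$,
\begin{equation}\label{fine}
  \cN_{l_j}(\cX_{j-1})\le Ck_j^{d/\nu}N_j .
\end{equation}

\noindent{\it Step 1: The length of a phase.}
Let $\Lambda$ be the operator $\Lambda_t$ at the start of phase $j$, and put
$\varphi=\Lambda^{-1/2}\phi$. On $\cX_{j-1}$ we have $\|\varphi(x)\|\le Ck_js_j$, because
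this norm is at most $s_{j-1}$ for $j\ge2$ and at most $\kappa$ for $j=1$.

Let $V$ be the sum of the spaces $\Lambda^{-1/2}V_Q$ over the level-$l_j$ cells that meet
$\cX_{j-1}$. By \eqref{fine}, its dimension is at most $m=Ck_j^{d/\nu}N_j$. Since
$\Lambda^{-1/2}$ is a contraction, $\dist(\varphi(x),V)\le s_j/2$ on $\cX_{j-1}$.

Consider the first $n$ queries of the phase. Each has posterior variance above $s_j^2$,
and $\log(1+s_j^2)\ge s_j^2/2$. Apply \eqref{chain} to the features $\varphi$, and then
Lemma \ref{lem:gram}:
\[
  \frac{ns_j^2}2\le m\log\Bigl(1+\frac{Cnk_j^2s_j^2}m\Bigr)+\frac{ns_j^2}4 .
\]
The last term is the latent error, and the left side absorbs it. Using
$\log(1+z)\le\sqrt z$, we get $ns_j^2\le Cmk_j^2$. So the phase ends, and
\begin{equation}\label{length}
  n_j\le C4^jk_j^{4+d/\nu}N_j .
\end{equation}

\noindent{\it Step 2: The error at the end of a phase.}
Now let $\Lambda$, $\mu$ and $\cD$ refer to the end of phase $j$. Put
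$E_j=\sup_{\cX_{j-1}}|f-\mu|$. Given $\cD$, the process $f-\mu$ has the law of
$W(\Lambda^{-1/2}\phi(\cdot))$. For a level-$l_j$ cell $Q$ and $x\in Q\cap\cX_{j-1}$, write
\[
  \Lambda^{-1/2}\phi(x)=\Lambda^{-1/2}\phi_Q(x)+\Lambda^{-1/2}\{\phi(x)-\phi_Q(x)\}.
\]
The first terms have norm at most $3s_j/2$ and lie in a space of dimension at most $C$,
so their width is at most $Cs_j$. By (G2) and Lemma \ref{lem:local}, the second terms
have width at most $s_j/2$. The variance of $f-\mu$ is at most $s_j^2$ on $\cX_{j-1}$,
and $2^{-j}=k_js_j$. By (G1), \eqref{fine} and a union bound,
\begin{equation}\label{conf}
  \PP(E_j>2^{-j}\mid\cD)\le Ck_j^{d/\nu}N_j\,e^{-k_j^2/4}.
\end{equation}

\noindent{\it Step 3: Failures.}
Say that phase $j$ \emph{fails} if one of the following holds:
\begin{itemize}
\item[(a)] $j\ge3$ and $\cN_{i_j}(A_{i_j})>u_j$;
\item[(b)] $N_j\le u_j$ and $E_j>2^{-j}$.
\end{itemize}
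For (a), use Proposition \ref{prop:count} and Markov's inequality. For (b), use
\eqref{conf}, noting that $N_j$ is determined by $\cD$. We obtain
\begin{equation}\label{fail}
  \PP(\text{phase $j$ fails})\le C2^{-4k_j}.
\end{equation}
Let $\tau$ be the first phase that fails, with $\tau=J+1$ if none does. We claim that for
every $j<\tau$,
\begin{equation}\label{good}
  \cX_j\text{ contains the maximizers of $f$},\qquad G\le2^{2-j}\text{ on }\cX_j .
\end{equation}
Suppose that this holds for the earlier phases. If $j\le2$, then $N_j\le2^d\le u_j$. If
$j\ge3$, then $G\le2^{3-j}\le2^{-i_j\nu}$ on $\cX_{j-1}$. As (a) does not occur,
\begin{equation}\label{Nj}
  N_j\le\cN_{i_j}(A_{i_j})\le u_j .
\end{equation}
As (b) does not occur, $E_j\le2^{-j}$. The elimination rule now gives \eqref{good}.

\medskip\noindent{\it Step 4: Summing the regret.}
By \eqref{Nj} and Proposition \ref{prop:count},
$\EE[N_j\one\{\tau>j\}]\le Ck_j^{d/\nu}$ for every $j$. The sets $\cX_j$ are nested, so
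all queries from phase $\tau$ onwards lie in $\cX_{\tau-1}$. With $\Omega=\max_\cX G$,
\eqref{good} gives
\[
  R_T\le\Omega\bigl(n_1+T\one\{\tau=1\}\bigr)
  +\sum_{j=2}^J2^{3-j}n_j\one\{\tau>j\}
  +T\sum_{j=2}^{J+1}2^{3-j}\one\{\tau=j\}.
\]
We have $\EE\Omega^2\le C$, $n_1\le CJ^{4+d/\nu}$ and $\PP(\tau=1)\le CT^{-2}$. So the first
term has mean at most $C\sqrt T$. By \eqref{length} and \eqref{fail}, the other two have
total mean at most
\[
  C2^J\sum_{k\ge1}2^{-k}k^{4+2d/\nu}+CT2^{-J}\sum_{k\ge0}2^{-3k}.
\]
This is at most $C\sqrt T$, because $2^J\asymp\sqrt T$. \qed

\subsection{Regularity at near-optimal points}

Fix $j\ge0$ and $b>0$, and put $h=2^{-j}$. Let $\cR_{j,b}(x)$ be the set of continuous
functions $g$ for which there is a polynomial $q$ of degree at most $p-1$ such that, for
all $y\in B(x,1)$,
\[
  |g(y)|\le b,\qquad |g(y)-q(y)|\le b\rho^\nu\log^2(e\rho/h),
  \qquad\text{where }\rho=\max\{h,|y-x|\}.
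\]
This set is convex.

\begin{lemma}\label{lem:reg}
Assume (M). For every $\eta\in(0,1)$ there is a number $b$, not depending on $j$, such
that
\[
  \PP\bigl(f\in\cR_{j,b}(x)\text{ for all }x\in A_j\bigr)\ge1-\eta .
\]
\end{lemma}

\begin{proof}
For $0\le i\le j$, let $u^{(i)}=4u_02^{j-i}/\eta$. Let $D_i$ be the closed
$2^{-i}$-neighborhood of $\bigcup\cC_{i,u^{(i)}}$. By Lemma \ref{lem:cand}, except with
probability $\eta/2$, we have $B(x,2^{-i})\subseteq D_i$ for all $x\in A_j$ and all
$i\le j$.

For $l>i$, the set $D_i$ is independent of $f_l$, and
$\cN_l(D_i)\le C\eta^{-2}4^{j-i}2^{(l-i)d}$. Apply Lemma \ref{lem:band} with a union bound
over $(i,l)$. There is a number $b_1$, depending on $\eta$ but not on $j$, such that
except with probability $\eta/2$,
\begin{equation}\label{Ml}
  \sup_{D_i}M_l\le b_1\sqrt{(j-i)+(l-i)}\quad(0\le i\le j,\ l>i),\qquad
  \sup_{[-1,2]^d}(M_0+|f|)\le b_1 .
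\end{equation}

Work outside both exceptional events. Fix $x\in A_j$, and let $q$ be the Taylor polynomial
of $F_j$ at $x$ of degree $p-1$. Given $y\in B(x,1)$, let $i\le j$ be the largest index
with $|y-x|\le2^{-i}$, and put $n=j-i+1$. Then $2^{-i}\le2\rho$ and
$n\le C\log(e\rho/h)$. Using $D_{l-1}$ in \eqref{Ml}, or the last bound there if $l=0$,
we have $M_l\le b_1\sqrt{j-l+2}$ on $B(x,2^{-l})$ for $0\le l\le j$. The difference
$f(y)-q(y)$ has three parts.
\begin{itemize}
\item The Taylor remainders of the $f_l$ with $l\le i$ contribute at most
\[
  Cb_1\sum_{l\le i}2^{-l\nu}2^{(l-i)p}\sqrt{j-l+2}\le Cb_12^{-i\nu}\sqrt n .
\]
\item Since $y\in D_i$, the values $f_l(y)$ with $l>i$ contribute at most
\[
  b_1\sum_{l>i}2^{-l\nu}\sqrt{j+l-2i}\le Cb_12^{-i\nu}\sqrt n .
\]
\item There are fewer than $n$ Taylor polynomials of the $f_l$ with $i<l\le j$. Since
$p-1\le\nu$, each contributes at most
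$Cb_12^{-l\nu}2^{(l-i)(p-1)}\sqrt n\le Cb_12^{-i\nu}\sqrt n$.
\end{itemize}
The total is at most $Cb_1\rho^\nu n^{3/2}$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}: the lower bound}

Since $\EE R_T\ge\EE G(x_1)=\EE\max_\cX f>0$, it suffices to treat large $T$. Put
$\eps=T^{-1/2}$ and $\mu=\mu_T$. Let $\wh x$ maximize $\mu$ over $\cX$, and define
$\Gamma(x)=\mu(\wh x)-\mu(x)$. Conditioning on $\cD_T$ gives
\begin{equation}\label{split}
  \EE R_T=T\,\EE G(\wh x)+\EE\sum_{t\le T}\Gamma(x_t).
\end{equation}
Both $G$ and $\Gamma$ are nonnegative on $\cX$.

\medskip\noindent{\it Step 1: Reduction to finding a competitor.}
For $x'\in\cX$, the difference $Z=f(x')-f(\wh x)$ is Gaussian given $\cD_T$. Its mean is
$-\Gamma(x')$, and we call its standard deviation $s(x')$. The Cauchy--Schwarz inequality
in the norm defined by $\Lambda_T$ gives, for every nonzero $\psi\in\cH_K$,
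\begin{equation}\label{dual}
  s(x')^2\ge\frac{\{\psi(x')-\psi(\wh x)\}^2}{\|\psi\|_K^2+\sum_{t\le T}\psi(x_t)^2}.
\end{equation}
Call $x'\in\cX$ a \emph{competitor} if $s(x')\ge c\eps$ and $\Gamma(x')\le Cs(x')$, for
suitable constants. If one exists, then
\[
  \EE[G(\wh x)\mid\cD_T]\ge\EE[Z_+\mid\cD_T]\ge c\eps .
\]
By \eqref{split}, it suffices to show that a competitor exists with probability at least
$c$.

Fix a ball $B(z_0,2r_0)\subseteq\cX$. Let $\cE$ be the event that
\[
  \bigl|f(x)+|x-z_0|^2\bigr|\le r_0^2/4\quad\text{on }[0,1]^d,
\]
and, if $\nu>2$, that also $-3I\preceq\nabla^2f\preceq-I$ on $[0,1]^d$. By (G4) and (G5),
$p_0=\PP(\cE)>0$. On $\cE$, every $x\in\cX$ with $G(x)\le r_0^2/2$ lies in $B(z_0,r_0)$.

Put $\eta=p_0/12$. We may assume that $\EE R_T\le\eta\sqrt T$, since otherwise we are
done. By \eqref{split} and Markov's inequality, each of
\begin{equation}\label{markov}
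  G(\wh x)\le\eps,\qquad R_T\le\sqrt T,\qquad \sum_{t\le T}\Gamma(x_t)\le\sqrt T
\end{equation}
fails with probability at most $\eta$.

\medskip\noindent{\it Step 2: The case $\nu>2$, which includes (S).}
On $\cE$ the maximizer $x^*$ is an interior point, so
$|x-x^*|^2/2\le G(x)\le3|x-x^*|^2/2$ on $\cX$. Let $x'=\wh x+(\sqrt\eps,0,\dots,0)$. With
probability at least $p_0/2$, the event $\cE$ and the first two bounds in \eqref{markov}
hold. In that case
\begin{equation}\label{conc}
  \wh x\in B(z_0,r_0),\qquad \sum_{t\le T}|x_t-\wh x|^2\le8\sqrt T,
\end{equation}
and $Z\ge-G(x')\ge-9\eps$. The event \eqref{conc} is determined by $\cD_T$. Hence, with
probability at least $p_0/4$, it holds together with
$\PP(Z\ge-9\eps\mid\cD_T)\ge p_0/4$. The latter implies $\Gamma(x')\le9\eps+Cs(x')$.

Take $\psi(x)=\int\xi_1\sin(\xi^\top(x-\wh x))S(\xi)\,d\xi$. By (G4),
$\|\psi\|_K^2\le\int\xi_1^2S\le C$. Also $|\psi(x)|\le C|x-\wh x|$, and
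$\psi(x')\ge c\sqrt\eps$ for large $T$ by dominated convergence. By \eqref{dual} and
\eqref{conc}, $s(x')^2\ge c\eps/\sqrt T=c\eps^2$. So $x'$ is a competitor.

\medskip\noindent{\it Step 3: The case $\nu\le2$.}
Here (M) holds. Choose $h=2^{-j}$ with $\eps\le h^\nu<2^\nu\eps$, and take $b$ from Lemma
\ref{lem:reg}. If $G(\wh x)\le\eps$, then $\wh x\in A_j$. Thus
$\PP(f\notin\cR_{j,b}(\wh x))\le2\eta$.

Except with probability $4\eta$, the posterior therefore gives $\cR_{j,b}(\wh x)$
probability above $1/2$. The posterior is symmetric about $\mu$, so this set then contains
both $g$ and $2\mu-g$ for some $g$. By convexity it contains $\mu$. Hence, with
probability at least $p_0-6\eta=p_0/2$,
\[
  B(\wh x,r_0)\subseteq\cX,\qquad \sum_{t\le T}\Gamma(x_t)\le\sqrt T,\qquad
  \mu\in\cR_{j,b}(\wh x).
\]
We show that these three facts yield a competitor.

Translate so that $\wh x=0$. There are a vector $a$ and a symmetric matrix $H$, with $H=0$
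if $\nu<2$, such that for $|y|\le1$,
\begin{equation}\label{quad}
  |\Gamma(y)-a^\top y-y^\top Hy|\le2b\rho^\nu\log^2(e\rho/h),\qquad
  \rho=\max\{h,|y|\}.
\end{equation}
Let $\lambda$ be the smallest eigenvalue of $H$, and let $\theta$ be a corresponding unit
eigenvector with $a^\top\theta\le0$. Then
\begin{equation}\label{step}
  \Gamma(v\theta)\le\lambda v^2+2bh^\nu\qquad(0\le v\le h).
\end{equation}
Fix a smooth radial function $\chi$ with values in $[0,1]$ that equals one on $B(0,1)$ and
vanishes outside $B(0,2)$. For $r\le1$, let $\psi_r(y)=(\theta^\top y)\chi(y/r)$. By (G4)
and (M), $\|\psi_r\|_K^2\le Cr^{2-2\nu}$. Choose a constant $\lambda_0\ge1$ such that
$6b\log^2(2e\sqrt z)\le z/4$ for all $z\ge\lambda_0$.

\smallskip\noindent{\bf Case (1): $\lambda\le\lambda_0$.} This case covers all $\nu<2$,
for which $\lambda=0$. Take $x'=h\theta$ and $\psi=\psi_h$. By \eqref{step},
$\Gamma(x')\le C\eps$. We have $\psi(x')-\psi(0)=h$, $|\psi|\le2h$ and
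$\|\psi\|_K^2\le CTh^2$. So \eqref{dual} gives $s(x')\ge c\eps$.

\smallskip\noindent{\bf Case (2): $\lambda>\lambda_0$.} Then $\nu=2$. Put
$v=h/\sqrt\lambda$ and $r=h\sqrt\lambda$, and take $x'=v\theta$ and $\psi=\psi_r$. By
\eqref{step}, $\Gamma(x')\le C\eps$. Applying \eqref{quad} at $y=\pm\theta$, where
$|\Gamma|\le2b$, shows that $\lambda\le C\log^2(e/h)$. Hence $2r\le r_0$ for large $T$.

For $|y|\le2r$ we have $\Gamma(y/2)\ge0$. By \eqref{quad} and the choice of $\lambda_0$,
\[
  \Gamma(y)\ge\Gamma(y)-2\Gamma(y/2)
  \ge\frac\lambda2|y|^2-6b\rho^2\log^2(e\rho/h)
  \ge\frac\lambda4|y|^2-6bh^2 .
\]
Therefore $\psi(y)^2\le C\{\Gamma(y)+h^2\}/\lambda$ on all of $\cX$. Since $h^2\ge\eps$,
\[
  \sum_{t\le T}\psi(x_t)^2\le\frac{C(\sqrt T+Th^2)}\lambda\le CTv^2,\qquad
  \|\psi\|_K^2\le\frac C{r^2}=\frac{Cv^2}{h^4}\le CTv^2 .
\]
As $\psi(x')-\psi(0)=v$, \eqref{dual} gives $s(x')\ge c\eps$.

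\smallskip
In both cases $x'$ is a competitor, and the proof is complete. \qed

\section{Auxiliary facts on Gaussian processes}\label{app:aux}

For (G1)--(G3), see \citet[Chapters 1 and 2]{adler}. For Cameron--Martin spaces and (G5),
see \citet[Chapters 2 and 3]{bogachev}. For (G6), see \citet{chatterjee}.

\begin{itemize}
\item[(G1)] \emph{Borell--TIS inequality.} Let $g$ be a separable, almost surely bounded,
centered Gaussian process with variances at most $s^2$. Then
$\PP(\sup|g|>\EE\sup|g|+zs)\le e^{-z^2/2}$ for $z\ge0$.

\item[(G2)] \emph{Contraction.} If $\Pi$ is linear with operator norm at most one, then
$w(\Pi U)\le w(U)$. This is the Sudakov--Fernique inequality on $U\cup(-U)$.

\item[(G3)] \emph{Modulus of continuity.} Let $g$ be a continuous centered Gaussian
process on $[0,1]^d$ with $\EE(g(x)-g(x'))^2\le C|x-x'|^{3a/2}$, where $a\in(0,1]$.
Dudley's entropy bound and (G1) give
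$\EE\sup_{|x-x'|\le\delta}|g(x)-g(x')|^2\le C\delta^a$ for $\delta\le1$.

\item[(G4)] \emph{The RKHS of a stationary process.} Let the spectral density be $S$, and
let $\psi(x)=\int e^{\ii\xi^\top x}\wh\psi(\xi)\,d\xi$ be real. If $\wh\psi$ vanishes where
$S$ does and $\int|\wh\psi|^2/S<\infty$, then $\psi$ lies in the RKHS, with squared norm at
most this integral. Under Assumption \ref{ass}, $\cH_K$ thus contains every real function
whose Fourier transform is smooth and compactly supported. These functions are dense in
$C^2([0,1]^d)$.

\item[(G5)] \emph{Cameron--Martin and support theorems.} Let $g$ be a centered Gaussian
element of a separable Banach space, and let $\psi$ have norm $\varrho$ in its RKHS. There
is a standard normal variable $\zeta$, measurable with respect to $g$, such that
$\PP(g\in E)=\EE[\one\{g+\psi\in E\}e^{-\varrho\zeta-\varrho^2/2}]$ for all Borel sets $E$.
The support of the law of $g$ is the closure of its RKHS.

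\item[(G6)] \emph{Variance of a maximum.} Let $g$ be a continuous Gaussian process on a
compact set, with any mean and with variance function $\sigma^2$. Let $x^*$ be a
measurable maximizer. Then $\Var(\max g)\le\EE\sigma^2(x^*)$. Indeed, expand
$g=\EE g+\sum_n\zeta_n\psi_n$, with i.i.d.\ standard normal $\zeta_n$ and an orthonormal
basis $(\psi_n)$ of the RKHS. The maximum is convex in $\zeta_n$ with subgradient
$\psi_n(x^*)$. The Gaussian Poincar\'e inequality bounds its variance by
$\EE\sum_n\psi_n(x^*)^2=\EE\sigma^2(x^*)$.
\end{itemize}

\end{document}
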